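\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\real}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NORMAL}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\rk}{\textnormal{\textsc{rk}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}

\title{\textbf{Short proofs of efficient reductions\\ from Laplace, Erlang, and uniform models}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lou, Bresler, and Pananjady showed that one observation from a Laplace, exponential, or uniform location model can be efficiently converted into an approximate observation from a Gaussian or other target model, without knowledge of the parameter. We give a short, self-contained proof of their three reduction theorems, for the same algorithm and with better constants. We also reprove their kernel formulas for general targets. The argument bounds the law of the output from below by a multiple of the target, so that the error is controlled by an upper bound on a single integral. For the uniform source, one pointwise inequality replaces the case analysis of the original proof.
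\end{abstract}

\section{Introduction}

A parametric statistical model specifies a distribution for the data at each value of a parameter $\theta$. Blackwell~\cite{blackwell} and Le Cam~\cite{lecam} compared two such models, a source and a target, by how well an observation from the source can be converted into one from the target when $\theta$ is unknown. If an algorithm is to perform the conversion, we arrive at the following question.
\begin{center}
\hfill\emph{Which models can be converted into which others, accurately and quickly?}\hfill (Q1)
\end{center}

Lou, Bresler, and Pananjady~\cite{lbp} answered (Q1) for several sources with a continuous parameter. They write down a signed kernel that maps the source exactly to the target, and run rejection sampling on its positive part. Their main results are three bounds on the resulting total variation error: from Laplace to Gaussian, from exponential to log-concave, and from uniform to Gaussian with a nonlinear mean. Most of the effort in their proofs goes into verifying the kernels, finding where they change sign, and estimating their integrals on the resulting regions. This raises a second question.
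\begin{center}
\hfill\emph{How little must one know about the kernel to certify the reduction?}\hfill (Q2)
\end{center}
We show that three one-sided inequalities suffice, and that each can be checked in a few lines.

\subsection{Related work}

\paragraph{Single-sample reductions:} The link between comparing location models and deconvolution is classical; see Torgersen~\cite{torgersen}. Efficient reductions from two-point sources appear in~\cite{hwx,mawu}, and rejection kernels were introduced in~\cite{bbh}. The closest work to ours is~\cite{lbp}, to which we owe the algorithm, the kernels, and the base measures of Sections~\ref{sec:rej} and~\ref{sec:reductions}. Its sequel~\cite{lbp2} treats a Gaussian source. We know of no other proof of the three theorems of~\cite{lbp}.

\paragraph{Unbiased estimation:} An exact signed kernel is the same thing as an unbiased estimator of the target density. Under Laplace noise, the estimator $g-b^2g''$ of $g$ is known from Stein's method~\cite{pikeren} and from differential privacy~\cite{calmon}. A discrete analog is given in~\cite{hillebrand}.

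\paragraph{Other related ideas:} Our tools are standard. Bounding total variation by a minorization goes back to Doeblin (see~\cite{meyn}). The telescoping sum we use for the Erlang source is the one behind Taylor's formula. Our change of variables for the uniform source produces what is known as current status data~\cite{gw}. The procedure of Section~\ref{sec:consequences} is a form of the acceptance-complement method~\cite{kronmal}.

\subsection{Contributions and organization}

Theorems~\ref{thm:lap}--\ref{thm:unif} below imply the theorems with the same numbers in~\cite{lbp}, and Propositions~\ref{prop:lap}--\ref{prop:unif} give that paper's kernel formulas for general targets. No result of~\cite{lbp} is assumed. The proof is simpler in three ways.
\begin{enumerate}
\item \emph{The comparison with the target is one-sided.} The original analysis passes through a normalized kernel, and uses bounds on the positive mass from both sides and on the negative mass. We use the fact that discarding the negative part can only increase a kernel. The output therefore dominates a multiple of the target, and only an upper bound on the positive mass is needed.
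\item \emph{The sign changes of the uniform kernel are never located.} The longest argument in~\cite{lbp} consists of a sign and tail analysis in five cases and a density ratio bound in three more. Both are replaced by the single inequality~\eqref{eq:key}, which holds for every input and output.
\item \emph{Each kernel formula is the integral of an exact derivative.} This removes the repeated integration by parts and the binomial identity for the Erlang source, and the case split for the uniform source.
\end{enumerate}
The density ratio bounds in Theorems~\ref{thm:lap} and~\ref{thm:exp} and the mass integral in Theorem~\ref{thm:exp} were already short, and we do them as in~\cite{lbp}.

Section~\ref{sec:setup} fixes notation, Section~\ref{sec:rej} states the sampling lemma, and Section~\ref{sec:reductions} states the reductions. Section~\ref{sec:consequences}, which the theorems do not depend on, shows that two of the reductions can be run in constant time. Section~\ref{sec:discussion} is a brief discussion, and Section~\ref{sec:proofs} contains all proofs.

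\section{Background and preliminary observations}\label{sec:setup}

\subsection{Definitions}

We observe $X_\theta$ from the source model, where $\theta\in\Theta$ is unknown. The target model has density $v(y;\theta)$. The \emph{deficiency} of a randomized algorithm $\mathsf K$ is
\[
\delta(\mathsf K):=\sup_{\theta\in\Theta}\big\|\mathcal L[\mathsf K(X_\theta)]-v(\cdot;\theta)\big\|_{\mathsf{TV}}
=\sup_{\theta\in\Theta}\,\sup_{C}\Big(\int_C v(y;\theta)\dd y-\Pr\{\mathsf K(X_\theta)\in C\}\Big),
\]
where $\mathcal L$ denotes the law and $C$ ranges over Borel sets.

A function $\widehat g$ is \emph{unbiased} for $g$ if $\EE\,\widehat g(X_\theta)=g(\theta)$ for all $\theta\in\Theta$. Given a formula $g\mapsto\widehat g$, its \emph{kernel} is
\[
\cS(y|x):=\widehat g(x)\qquad\text{with } g=v(y;\cdot).
\]
Unbiasedness then reads $\EE\,\cS(y|X_\theta)=v(y;\theta)$, which is the property of zero signed deficiency in~\cite{lbp}. Statements about a general $g$ presuppose, as they do there, that the displayed derivatives exist and that $\widehat g(X_\theta)$ is integrable for every $\theta$. We check this for each concrete target.

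\subsection{Additional notation}

We write $a_+=\max\{a,0\}$ and $a_-=(-a)_+$. Throughout, $Z$ is a standard normal variable and $\phi$ is its density. The law $\mathsf{Lap}(\theta,b)$ has density $e^{-|x-\theta|/b}/(2b)$.

\section{A one-sided analysis of rejection sampling}\label{sec:rej}

Fix a measurable kernel $\cS$, base probability densities $\cP(\cdot|x)$, a constant $M>0$, an integer $N\ge1$, and an arbitrary default output $y_0$.

\medskip\noindent\hrulefill

\noindent\textbf{Algorithm $\rk$} (from~\cite{lbp}). On input $x$, repeat the following at most $N$ times, with fresh randomness each time: draw $Y\sim\cP(\cdot|x)$, and with probability $\cS_+(Y|x)/(M\cP(Y|x))$ stop and return $Y$. If no round stops, return $y_0$.

\noindent\hrulefill\medskip

If a draw from $\cP$ takes time $T_{samp}$ and an evaluation of the ratio takes time $T_{eval}$, then the running time is $O(N(T_{samp}+T_{eval}))$.

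\begin{lemma}\label{lem:rej}
Suppose that for some $\eta\ge0$ and all $x$, $y$, $\theta$,
\[
\textnormal{(i)}\ \ \EE\,\cS_+(y|X_\theta)\ge v(y;\theta),\qquad
\textnormal{(ii)}\ \ \cS_+(y|x)\le M\cP(y|x),\qquad
\textnormal{(iii)}\ \ p(x)\le1+\eta,
\]
where $p(x):=\int\cS_+(y|x)\dd y$. Then for every $\theta$ and every Borel set $C$,
\begin{equation}\label{eq:minor}
\Pr\{\rk(X_\theta)\in C\}\ \ge\ \frac{1-e^{-N/M}}{1+\eta}\int_C v(y;\theta)\dd y .
\end{equation}
In particular, $\delta(\rk)\le e^{-N/M}+\eta$.
\end{lemma}

We prove Lemma~\ref{lem:rej} in Section~\ref{sec:pf-rej}. Since $\cS_+\ge\cS$, condition (i) holds for the kernel of any unbiased formula. Condition (ii) says that the algorithm is well defined, and condition (iii) determines the error.

\section{Concrete reductions}\label{sec:reductions}

For each source, we first give an unbiased formula for general targets and then bound the deficiency for a concrete target.

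\subsection{Laplace source}

\begin{proposition}\label{prop:lap}
Let $X_\theta\in\real^d$ have independent coordinates with laws $\mathsf{Lap}(\theta_j,b_j)$. Put $g_d=g$ and $g_{j-1}=g_j-b_j^2\partial_j^2g_j$ for $1\le j\le d$. Suppose that for each such $j$, with the other coordinates fixed, $g_j$ and $\partial_jg_j$ are $o(e^{|x_j|/b_j})$ as $|x_j|\to\infty$. Then $\widehat g=g_0$ is unbiased for $g$.
\end{proposition}

\begin{theorem}\label{thm:lap}
Let $X_\theta\sim\mathsf{Lap}(\theta,b)$ with $\theta\in\real$, and let the target be $\NORMAL(\theta,\sigma^2)$ with $\sigma\ge b$. Run $\rk$ with the kernel of $\widehat g=g-b^2g''$, base measure $\cP(\cdot|x)=\NORMAL(x,\sigma^2)$, and $M\ge2$. Then
\[
\delta(\rk)\le e^{-N/M}+\exp\Big\{-\frac{\sigma^2}{2b^2}\Big\}.
\]
\end{theorem}

Both results are proved in Section~\ref{sec:pf-lap}. For $\epsilon\in(0,1)$, taking $M=2$ and $N\ge2\log(4/\epsilon)$ gives the bound $\epsilon/2+6e^{-\sigma^2/(2b^2)}$ of \cite[Theorem 1]{lbp}. Hence $O(\log(4/\epsilon))$ rounds achieve $\delta(\rk)\le\epsilon$ once $\sigma^2\ge2b^2\log(12/\epsilon)$.

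\subsection{Erlang source}

\begin{proposition}\label{prop:erlang}
Let $X_\theta-\theta$ have density $\lambda^kt^{k-1}e^{-\lambda t}/(k-1)!$ on $t\ge0$. Suppose that $t^{k-1}e^{-\lambda t}g^{(j)}(\theta+t)\to0$ as $t\to\infty$, for all $\theta$ and $0\le j<k$. Then $\widehat g=(I-D/\lambda)^kg$ is unbiased for $g$, where $D$ denotes differentiation.
\end{proposition}

Now let $\psi:\real\to\real$ be convex and differentiable with $\int e^{-\psi}=1$, and let $\sigma>0$. Define $\kappa=\inf\{z:\psi'(z)=\sigma\}$. If there is no such $z$, set $\kappa=\infty$ and $e^{-\psi(\kappa)}=0$.

\begin{theorem}\label{thm:exp}
Let $X_\theta-\theta+1$ be exponential with rate one, where $\theta\in\real$, and let $v(y;\theta)=\sigma^{-1}e^{-\psi((y-\theta)/\sigma)}$. Run $\rk$ with the kernel of $\widehat g(x)=(g-g')(x+1)$ and with
\[
\cP(y|x)=\frac1{2\sigma}\exp\Big\{-\psi\Big(\frac{y-x-1}{2\sigma}\Big)\Big\},\qquad
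M\ge2e^{\psi(0)/2}\sup_{z\le\kappa}e^{-\psi(z)/2}\Big(1-\frac{\psi'(z)}\sigma\Big).
\]
Then
\[
\delta(\rk)\le e^{-N/M}+\sigma^{-1}e^{-\psi(\kappa)}.
\]
\end{theorem}

Both results are proved in Section~\ref{sec:pf-exp}. The bound in \cite[Theorem 2]{lbp} is $2e^{-(1-\tau)N/M}+\tau$ with $\tau=2\int_\kappa^\infty e^{-\psi}+2\sigma^{-1}e^{-\psi(\kappa)}$. It follows from ours term by term.

\subsection{Uniform source}

Let $\Theta=[-1/2,1/2]$, let $X_\theta$ be uniform on $[\theta-1/2,\theta+1/2]$, and fix $\theta_0\in\Theta$. Map the sample space $[-1,1]$ onto $\Theta$ by
\[
t(x)=x+\tfrac12-\ind{x>0}.
\]

\begin{proposition}\label{prop:unif}
Let $g$ be continuous on $\Theta$ and differentiable except possibly at $\theta_0$, and read $g'(\theta_0)$ as $0$. Then
\begin{equation}\label{eq:unif}
\widehat g(x)=g(\tfrac12)+g(-\tfrac12)-g(\theta_0)+g'(t(x))\big(\ind{x>0}-\ind{t(x)>\theta_0}\big)
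\end{equation}
is unbiased for $g$. It remains so if the constant $G=g(\frac12)+g(-\frac12)-g(\theta_0)$ is replaced by a number $g^-$ where $t(x)<\theta_0$ and by a number $g^+$ where $t(x)>\theta_0$, provided $(\frac12+\theta_0)g^-+(\frac12-\theta_0)g^+=G$.
\end{proposition}

The points $\theta_0-\frac12$, $0$, $\theta_0+\frac12$ cut $[-1,1]$ into four intervals, on which the difference of indicators in~\eqref{eq:unif} equals $0$, $-1$, $1$, $0$. Thus~\eqref{eq:unif} gives the four-piece kernel of~\cite{lbp}.

Let $f:\Theta\to\real$ be continuous, and differentiable except possibly at $\theta_0$. Put $\alpha_0=\max|f|$ and $\alpha_1=\sup_{t\ne\theta_0}|f'(t)|$.

\begin{theorem}\label{thm:unif}
Let the source be uniform as above, and let the target be $\NORMAL(f(\theta),\sigma^2)$ with $\sigma>0$ and $\sigma\ge5\max\{\alpha_0,\alpha_1\}$. Run $\rk$ with the kernel of~\eqref{eq:unif}, base measure $\cP(\cdot|x)=\NORMAL(0,2\sigma^2)$, and $M\ge7$. Then
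\[
\delta(\rk)\le e^{-N/M}+10\exp\Big\{-\frac{\sigma^2}{50\alpha_1^2}\Big\},
\]
where the last term is $0$ if $\alpha_1=0$.
\end{theorem}

Both results are proved in Section~\ref{sec:pf-unif}. In \cite[Theorem 3]{lbp}, the parameters are $\sigma\ge40\max\{\alpha_0,\alpha_1\}$, $M=30$, and $N=60\log(4/\epsilon)$, and the bound is $\epsilon/2+10e^{-\sigma^2/(200\alpha_1^2)}$. This follows from Theorem~\ref{thm:unif}, whichever way $N$ is rounded. Hence $\delta(\rk)\le\epsilon$ if also $\sigma\ge10\alpha_1\sqrt{2\log(20/\epsilon)}$.

\section{Consequences}\label{sec:consequences}

The estimates behind Theorems~\ref{thm:lap} and~\ref{thm:unif} also show that these two reductions need no loop. For the Laplace source, the entire procedure is as follows: draw $Z$, redraw it once with probability $\min\{1,b^2Z^2/\sigma^2\}$, and return $x+\sigma Z$.

\begin{proposition}\label{prop:once}
For each of the following pairs, there is a reduction $\mathsf K$ that uses two normal variables, one uniform variable, and one evaluation of the kernel.
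\begin{enumerate}
\item[(a)] For the pair in Theorem~\ref{thm:lap}, we have $\delta(\mathsf K)\le e^{-\sigma^2/(2b^2)}$ whenever $\sigma\ge b$.
\item[(b)] For the pair in Theorem~\ref{thm:unif}, we have $\delta(\mathsf K)\le9e^{-\sigma^2/(200\alpha_1^2)}$ whenever $\sigma\ge6\alpha_1>0$, with no condition on $\alpha_0$.
\end{enumerate}
\end{proposition}

The proof is in Section~\ref{sec:pf-once}. When $n$ observations are transformed entry by entry, as in the reduction from mixtures of experts to phase retrieval in~\cite{lbp}, the number of draws falls from $O(n\log(n/\epsilon))$ to $O(n)$ in the worst case.

\section{Discussion}\label{sec:discussion}

Lemma~\ref{lem:rej} uses the supremum of $p(x)$. The sampling lemma of~\cite{lbp} instead averages the mass error over the source and allows an $L^1$ error in the kernel. That flexibility is not needed for any of the three theorems, though it may matter for other sources. On the other hand, condition (i) is only an inequality, so any nonnegative kernel whose mean lies above the target density can be used. It would be interesting to find new reductions in this way, for sources where exact deconvolution is impossible.

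\section{Proofs}\label{sec:proofs}

We use the fundamental theorem of calculus in the following form: if $h$ is continuous on $[a,b]$ and differentiable outside a finite set, and $h'$ is integrable, then $\int_a^bh'=h(b)-h(a)$ (apply \cite[Theorem 7.21]{rudin} on subintervals).

\subsection{Proof of Lemma~\ref{lem:rej}}\label{sec:pf-rej}

Let $\bar p=\sup_xp(x)$. Integrating (i) and (ii) over $y$ gives $1\le\bar p\le M$. On input $x$, a round returns a point of $C$ with probability $M^{-1}\int_C\cS_+(y|x)\dd y$, and fails to stop with probability at least $1-\bar p/M$. Summing over the round that stops,
\[
\Pr\{\rk(x)\in C\}\ge\sum_{j=0}^{N-1}\Big(1-\frac{\bar p}M\Big)^j\frac1M\int_C\cS_+(y|x)\dd y
=\frac{1-(1-\bar p/M)^N}{\bar p}\int_C\cS_+(y|x)\dd y.
\]
Since $1\le\bar p\le1+\eta$, the last fraction is at least $c:=(1-e^{-N/M})/(1+\eta)$. Averaging over $x=X_\theta$ and using (i) gives~\eqref{eq:minor}. Therefore $\delta(\rk)\le1-c\le e^{-N/M}+\eta$. \qed

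\subsection{Proofs of Proposition~\ref{prop:lap} and Theorem~\ref{thm:lap}}\label{sec:pf-lap}

\paragraph{Proof of Proposition~\ref{prop:lap}.} Let $d=1$. For either choice of sign,
\[
e^{-t}(g-b^2g'')(\theta\pm bt)=-\frac{\mathrm d}{\mathrm dt}\Big[e^{-t}(g\pm bg')(\theta\pm bt)\Big],
\]
so the left side has integral $g(\theta)\pm bg'(\theta)$ over $t\ge0$. Averaging the two signs gives $\EE(g-b^2g'')(X_\theta)=g(\theta)$. For general $d$, integrate over $x_1,\dots,x_d$ in turn, using Fubini's theorem. Step $j$ replaces $g_{j-1}$ by $g_j$ and $x_j$ by $\theta_j$, so the result is $g_d(\theta)$. \qed

\paragraph{Proof of Theorem~\ref{thm:lap}.} A Gaussian density and its derivatives are bounded, so Proposition~\ref{prop:lap} gives (i). With $r=b/\sigma\le1$ and $z=(y-x)/\sigma$,
\[
\sigma\cS(y|x)=\phi(z)-r^2\phi''(z)=\phi(z)(1+r^2-r^2z^2).
\]
This is at most $2\phi(z)$, which gives (ii). It is nonnegative exactly when $|z|\le s:=\sqrt{1+r^{-2}}$. Since $r^2s\le\sqrt2$,
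\[
p(x)=\int_{-s}^s(\phi-r^2\phi'')\le1+2r^2s\,\phi(s)\le1+\frac2{\sqrt{\pi e}}\,e^{-1/(2r^2)}.
\]
Thus (iii) holds with $\eta=e^{-1/(2r^2)}$, and Lemma~\ref{lem:rej} applies. \qed

\subsection{Proofs of Proposition~\ref{prop:erlang} and Theorem~\ref{thm:exp}}\label{sec:pf-exp}

\paragraph{Proof of Proposition~\ref{prop:erlang}.} Let $h_j(t)=\big((I-D/\lambda)^jg\big)(\theta+t)$ and $\pi_j(t)=e^{-\lambda t}(\lambda t)^j/j!$, with $\pi_{-1}=0$. Then $h_j'=\lambda(h_j-h_{j+1})$ and $\pi_j'=\lambda(\pi_{j-1}-\pi_j)$. The derivative of $H=\sum_{j=0}^{k-1}\pi_jh_j$ therefore telescopes:
\[
H'=\lambda\sum_{j=0}^{k-1}(\pi_{j-1}h_j-\pi_jh_{j+1})=-\lambda\pi_{k-1}h_k .
\]
Now $\lambda\pi_{k-1}$ is the density of $X_\theta-\theta$, and $H(t)\to0$ as $t\to\infty$ by assumption. Hence $\EE\,\widehat g(X_\theta)=H(0)=g(\theta)$. \qed

\paragraph{Proof of Theorem~\ref{thm:exp}.} The log-concave density $e^{-\psi}$ is bounded, unimodal, and vanishes at $\pm\infty$, so its derivative is integrable. Proposition~\ref{prop:erlang} with $k=\lambda=1$, applied to $X_\theta+1$, gives (i). With $z=(y-x-1)/\sigma$,
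\[
\sigma\cS(y|x)=e^{-\psi(z)}\big(1-\psi'(z)/\sigma\big).
\]
The function $\psi'$ is continuous, nondecreasing, and negative far to the left. So this expression is positive exactly when $z<\kappa$. For such $z$, the convexity bound $\psi(z/2)\le(\psi(0)+\psi(z))/2$ gives
\[
\frac{\cS(y|x)}{\cP(y|x)}=2e^{\psi(z/2)-\psi(z)}\big(1-\psi'(z)/\sigma\big)\le M,
\]
which is (ii). Finally, $p(x)=\int_{-\infty}^\kappa e^{-\psi}+\sigma^{-1}e^{-\psi(\kappa)}$. Thus (iii) holds with $\eta=\sigma^{-1}e^{-\psi(\kappa)}$, and Lemma~\ref{lem:rej} applies. \qed

\subsection{Proofs of Proposition~\ref{prop:unif} and Theorem~\ref{thm:unif}}\label{sec:pf-unif}

\paragraph{Proof of Proposition~\ref{prop:unif}.} The map $t$ translates $[\theta-\frac12,0]$ onto $[\theta,\frac12]$ and $(0,\theta+\frac12]$ onto $(-\frac12,\theta]$. So $T=t(X_\theta)$ is uniform on $\Theta$, and $\ind{X_\theta>0}=\ind{T<\theta}$ almost surely. The last term of~\eqref{eq:unif} therefore has mean
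\[
\int_{-1/2}^\theta g'-\int_{\theta_0}^{1/2}g'=g(\theta)-G.
\]
Since $T$ is uniform, the condition on $g^\pm$ says that the replacement for $G$ has mean $G$. \qed

\paragraph{Proof of Theorem~\ref{thm:unif}.} The function $v(y;\cdot)$ is continuous and has a bounded derivative away from $\theta_0$, so Proposition~\ref{prop:unif} gives (i). Fix $x$, and center the output at the point where~\eqref{eq:unif} takes its derivative:
\[
m=f(t(x)),\qquad z=\frac{y-m}\sigma,\qquad a_\theta=\frac{f(\theta)-m}\sigma,\qquad r=\frac{\alpha_1}\sigma\le\frac15 .
\]
Then $\sigma v(y;\theta)=\phi(z)L_\theta$ with $L_\theta=e^{a_\theta z-a_\theta^2/2}$, and~\eqref{eq:unif} becomes
\[
\sigma\cS(y|x)=\phi(z)R(z),\qquad R(z)=L_{1/2}+L_{-1/2}-L_{\theta_0}+\beta z,
\]
where $\beta\in\{0,\pm f'(t(x))/\sigma\}$. We have $|\beta|\le r$. Also $|a_\theta|\le r$, because $f$ is $\alpha_1$-Lipschitz on an interval of length one. With $w=r|z|+r^2/2$, it follows that $|L_\theta-1|\le e^w-1$ and $|\beta z|\le e^w-1$. Hence
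\begin{equation}\label{eq:key}
|R(z)-1|\le4(e^w-1)\qquad\text{for all }z\in\real .
\end{equation}

\emph{Condition (ii).} By~\eqref{eq:key}, $R\le4e^w$. With $\mu=m/\sigma\in[-\frac15,\frac15]$, completing the square in $|z|$ gives
\[
\frac{\cS(y|x)}{\cP(y|x)}=\sqrt2\,e^{(z+\mu)^2/4-z^2/2}R(z)
\le4\sqrt2\,e^{(|\mu|/2+r)^2+\mu^2/4+r^2/2}\le4\sqrt2\,e^{3/25}<7 .
\]

\emph{Condition (iii).} Each $L_\theta$ has mean one under $\phi$, so $\EE R(Z)=1$ and $p(x)=1+\EE R_-(Z)$. If $r=0$, then $R\equiv1$ and $p(x)=1$. Otherwise put $k=1/(5r^2)\ge1$. Use~\eqref{eq:key}, then $(a-1)_+\le a^k$ for $a\ge0$, and then $\frac45e^{r^2/2}\le\frac45e^{1/50}\le e^{-1/5}$, to get
\[
R_-(z)\le5\big(\tfrac45e^w-1\big)_+\le5\big(\tfrac45e^w\big)^k\le5e^{kr|z|-k/5}.
\]
Since $\EE e^{kr|Z|}\le2e^{k^2r^2/2}$, we obtain $\EE R_-(Z)\le10e^{k^2r^2/2-k/5}=10e^{-1/(50r^2)}$. Lemma~\ref{lem:rej} completes the proof. \qed

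\subsection{Proof of Proposition~\ref{prop:once}}\label{sec:pf-once}

In both cases $\sigma\cS(m+\sigma z\,|\,x)=\phi(z)R(z)$ with $\EE R(Z)=1$. In (a), $m=x$ and $R(z)=1+r^2-r^2z^2$ with $r=b/\sigma$. In (b), $m$, $r$, and $R$ are as in Section~\ref{sec:pf-unif}; the derivation of~\eqref{eq:key} did not involve $\alpha_0$.

For a constant $c$, let $h(z)$ be the point of $[0,1]$ nearest to $R(z)-c$, and put $\Delta=h-(R-c)$. Draw independent standard normals $Z,Z'$. Return $m+\sigma Z$ with probability $h(Z)$, and return $m+\sigma Z'$ otherwise. In the variable $z$, the output has density
\[
\phi\cdot\big(h+1-\EE h(Z)\big)=\phi\cdot\big(R+\Delta-\EE\Delta(Z)\big).
\]
Given $x$, its law is thus within $L^1$ distance $2\EE|\Delta(Z)|$ of $\cS(\cdot|x)$. Averaging over $x=X_\theta$ and using unbiasedness gives $\delta(\mathsf K)\le\sup_x\EE|\Delta(Z)|$.

For (a), take $c=r^2$. Then $|\Delta(z)|=(r^2z^2-1)_+\le r^2(z^2-1)\ind{|z|>1/r}$. As $(z^2-1)\phi=\phi''$, we get $\EE|\Delta(Z)|\le2r\phi(1/r)\le e^{-1/(2r^2)}$.

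For (b), take $c=\frac12$ and $k=1/(10r^2)\ge1$. Since $r\le\frac16$, we have $\frac89e^{r^2/2}\le e^{-1/10}$, so~\eqref{eq:key} gives
\[
|\Delta(z)|=\big(|R(z)-1|-\tfrac12\big)_+\le\tfrac92\big(\tfrac89e^w-1\big)_+\le\tfrac92e^{kr|z|-k/10}.
\]
Hence $\EE|\Delta(Z)|\le9e^{k^2r^2/2-k/10}=9e^{-1/(200r^2)}$. \qed

\end{document}
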